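\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ada}{\mbox{\large $\sqcap$}}
\newcommand{\ade}{\mbox{\large $\sqcup$}}
\newcommand{\intimpl}{\mathrel{\circ\!\!-}}
\newcommand{\elz}[1]{\|#1\|}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cltw}{\mathbf{CL12}}
\newcommand{\arfour}{\mathbf{CLA4}}
\newcommand{\areleven}{\mathbf{CLA11}}
\newcommand{\pa}{\mathbf{PA}}
\newcommand{\thr}{\mathbf{CLA}[\mathcal R]}
\newcommand{\R}{\mathcal R}
\newcommand{\A}{\mathcal A}
\newcommand{\Sp}{\mathcal S}
\newcommand{\T}{\mathcal T}
\newcommand{\B}{\mathbf B}
\newcommand{\W}{\mathbb W}
\newcommand{\Comp}{\mathit{Comp}}
\newcommand{\Next}{\mathit{Next}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
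\newtheorem{example}[theorem]{Example}

\title{Clarithmetic up to a constant factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A {\em clarithmetic} is a number theory based on computability logic, whose theorems are interactive problems solvable within prescribed resources. The existing systems determine time only up to a polynomial. This paper constructs a scheme of systems that determine time and space up to a constant factor, and the size of the machine's moves exactly. Its instances are sound and complete for linear time, for time $O(n^k)$ with any fixed $k$, for quasilinear time and for exponential time, among others. Under mild conditions on the bounds, the instance for a class is always complete, and it is sound if and only if the functions of the class are closed under composition. When they are not, no theory with the same logic is sound and complete for the class. The polynomial time instance has the same theorems as Japaridze's system $\arfour$.
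\end{abstract}

\section{Introduction}

{\em Computability logic} (CoL) reads a formula as a game between a machine and its environment, and asks whether some machine always wins. In \cite{cla4}, Japaridze based on it a number theory $\arfour$, and proved that an arithmetical problem has a polynomial time solution iff some theorem of $\arfour$ represents it. Systems for polynomial space and for much larger classes followed \cite{cla5,cla8}.

The most general result so far is the adequacy theorem for the scheme $\areleven$ \cite{cla11a,cla11b}; see also the recent survey \cite{baby}. Its parameters simultaneously fix time, space and {\em amplitude}, which is the size of the machine's moves relative to those of its adversary. The time class must contain the polynomials and be closed under multiplication. The space class must be closed under composition with itself. The amplitude class must be closed under addition. In particular, none of these theories can tell a linear time solution from a cubic one.

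The present paper removes all three requirements. To a triple $\R$ of classes of bounds it assigns a theory $\thr$, which is sound and complete in each of the following cases. None of them meets the conditions of $\areleven$. Here $\ell$ is the size of the adversary's largest move.
\begin{center}
\begin{tabular}{lll}
{\em amplitude} & {\em space} & {\em time}\\ \hline
$O(\ell)$ & $O(\ell^k)$ & $O(\ell^k)$, for any fixed $k\geq 1$\\
$O(\ell)$ & $O(\ell)$ & $O(\ell\log \ell)$, or $O(\ell^k)$\\
quasilinear & quasilinear & quasilinear\\
$O(\ell)$ & $2^{O(\ell)}$ & $2^{O(\ell)}$\\
polynomial & $2^{\ell^{O(1)}}$ & $2^{\ell^{O(1)}}$\\
non-size-increasing, or $\ell+O(1)$ & $O(\ell)$ & $O(\ell)$, or polynomial
\end{tabular}
\end{center}
The last line carries out a refinement proposed in the final remarks of \cite{cla11b}.

Our main result, Theorem \ref{main}, goes beyond any such list. Among the triples that satisfy a few bookkeeping conditions, it determines exactly which ones have a clarithmetic, and it shows that $\thr$ serves for every one of them. It also identifies the provable {\em sentences}, and not merely the problems they represent. For $\arfour$ this gives the converse of Theorem 16.2 of \cite{cla4}.

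The linear time system is particularly easy to describe. Give $\arfour$ four axioms for manipulating the last bit of a numeral, allow its induction rule only for existential formulas, and forbid nested inductions. No size bounds are needed.

Two things make such precision possible. First, a sentence proven without induction has a solution that performs a bounded number of operations on the last bits of numerals, and copies whole numerals a bounded number of times. Second, although a single copy takes linear time, a multitape Turing machine can perform a long sequence of these operations at constant amortized cost. So an induction of length $t$ costs $O(t)$, however long the numbers passed from one step to the next.

\section{Games, machines and bounds}\label{prelim}

\subsection{The language and its logic}

We use the language and semantics of \cite{cla4}. The language is that of Peano arithmetic $\pa$, extended by the {\bf choice operators} $\sqcap,\sqcup,\ada,\ade$. Machine $\top$ makes the choices for $\sqcup,\ade$, and Environment $\bot$ makes those for $\sqcap,\ada$. The quantifiers $\forall,\exists$ are {\bf blind}: no value is chosen for them. Negation officially applies only to atoms. Formulas without choice operators are {\bf elementary}. An {\bf arithmetical problem} is the game represented by a sentence under the standard interpretation. Numbers are identified with binary numerals, $|x|$ is the length of $x$, $|0|=0$, and $x\zero,x\one$ stand for $2x,2x+1$.

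A {\bf surface} occurrence is one outside the scope of all choice operators. The {\bf elementarization} $\elz{E}$ is obtained by replacing the surface $\sqcup$- and $\ade$-subformulas of $E$ by $\bot$, and the surface $\sqcap$- and $\ada$-subformulas by $\top$. A {\bf $\top$-development} of $E$ replaces one surface $H_0\sqcup H_1$ by some $H_i$, or one surface $\ade xH(x)$ by $H(v)$, where $v$ is a variable or constant. In the latter case it is a development {\em by} $v$. The {\bf $\bot$-developments} are defined dually. We need two immediate consequences of the semantics.

\begin{description}
\item[(G1)] If a position has brought a sentence down to $E$, a player's legal moves are that player's developments of $E$ by constants. Such a move is written as a fixed address followed by a bit or a numeral. A legal run has at most as many moves as the sentence has choice operators. It is won by $\top$ iff $\elz{E}$ is true for the final $E$. An illegal run is lost by the first offender.
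\item[(G2)] A $\top$-development and a $\bot$-development of $E$ act on disjoint occurrences. Each remains available after the other, and the two orders give the same formula.
\end{description}

The logic $\cltw$ derives sequents $E_1,\ldots,E_r\intimpl F$ by three kinds of rules.
\begin{itemize}
\item {\bf Choose.} The premise results from the conclusion by a $\top$-development of $F$ or a $\bot$-development of some $E_i$.
\item {\bf Replicate.} The premise has an extra copy of some $E_i$ at the end of the antecedent.
\item {\bf Wait.} The conclusion is {\bf stable}, meaning that $\elz{E_1}\wedge\ldots\wedge\elz{E_r}\to\elz{F}$ is classically valid. The premises include the results of all $\bot$-developments of $F$ and all $\top$-developments of the $E_i$, by a new variable where a quantifier is developed.
\end{itemize}
The rule of {\bf Logical Consequence} (LC) infers the sentence $F$ from sentences $E_1,\ldots,E_r$ whenever $\cltw$ proves $E_1,\ldots,E_r\intimpl F$.

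\subsection{Interactive complexity}

We use the multitape version of Japaridze's {\bf HPM}s, as in \cite{cl12,cla11b}. An HPM has finitely many work tapes, a read-only run tape showing the current position, and a write-only buffer. It makes a move by flushing the buffer. Environment may move at any time.

The {\bf size} of a legal move is the length of the numeral it chooses, or $0$ if it chooses between two components. The {\bf background} $\ell$ of a clock cycle is the greatest size of Environment's moves so far. The {\bf timecost} of a move is the number of cycles since the previous move by either player, or since the start. A solution runs {\bf within} $(a,s,t)$ if, whenever Environment plays legally, its moves have size at most $a(\ell)$ and timecost at most $t(\ell)$, and it has at any time visited at most $s(\ell)$ work cells.

A {\bf transducer} is a multitape Turing machine with a two-way read-only input tape and a write-only output tape. Its input on arguments $\vec w=w_1,\ldots,w_m$ is the {\bf input string} $\triangleright w_1\#\ldots\# w_m\triangleleft$, and its output is a numeral. It runs within $(a,s,t)$ if its output length, space and time are at most $a(\ell)$, $s(\ell)$ and $t(\ell)$, where $\ell=\max_j|w_j|$.

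\subsection{Admissible triples}

Fix a {\bf base theory} $\B$: any set of true elementary sentences that includes the Peano axioms. The main cases are $\pa$ and true arithmetic. A {\bf bound} is a nondecreasing function with positive integer values, given by a definition for which $\B$ proves these properties. For a set $\mathcal C$ of bounds, $b\preceq\mathcal C$ means that some member of $\mathcal C$ is everywhere at least $b$. We write $\mathcal C'\preceq\mathcal C$ if this holds for every $b\in\mathcal C'$.

\begin{definition}\label{adm}
A triple $\R=(\A,\Sp,\T)$ of nonempty sets of bounds is {\bf admissible} if the following hold, with each instance provable in $\B$.
\begin{enumerate}
\item $\Sp$ and $\T$ are closed under addition, and $\max(a,a')\preceq\A$ for $a,a'\in\A$.
\item $\ell\preceq\A\preceq\T$, and $|t(\ell)|\preceq\Sp$ for $t\in\T$.
\item If $\mathcal C$ is one of $\A,\Sp,\T$, then $b\circ a\preceq\mathcal C$ for all $b\in\mathcal C$ and $a\in\A$.
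\item For each bound $b$ in $\A\cup\Sp\cup\T$, the numeral for $b(\ell)$ can be computed on a work tape, from an input of length $\ell$, within a space bound from $\Sp$ and a time bound from $\T$.
\end{enumerate}
\end{definition}

Amplitude and time cannot be less than $\ell$, since $\ada x\ade y(y=x)$ is logically valid. As bounds are positive, ``non-size-increasing'' means $\max(\ell,1)$. The triples in the introduction are admissible over $\pa$. The regular triples of $\areleven$, with the variables of each bound identified, are admissible once $\B$ contains the true sentences that Definition \ref{adm} calls for. From now on, $\R$ is admissible.

An {\bf $\R$ solution} is a solution running within some $(a,s,t)\in\A\times\Sp\times\T$. An {\bf $\R$-function} is a function computed by a transducer running within such a triple. It is {\bf certified} if it is given by a particular transducer for which $\B$ proves this. We put
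\[\Comp(f)\ =\ \ada\vec w\,\ade y\bigl(y=f(\vec w)\bigr).\]
We call $\R$ {\bf closed} if $f(g_1(\vec w),\ldots,g_m(\vec w))$ is an $\R$-function whenever $f,g_1,\ldots,g_m$ are.

By (G1), the statement that a given HPM solves a given sentence $X$ within a given triple is naturally expressed by an elementary sentence. It says that the bounds hold, that the machine is never the first to move illegally, and that the elementarization is true at the end of every legal play. If $\B$ proves such a sentence for a particular HPM and a particular triple from $\R$, then $X$ is {\bf provably $\R$-solvable}.

We shall often use the fact that a binary counter which only counts up, or only counts down, costs constant amortized time per step.

\section{Theory $\thr$ introduced}\label{theory}

Consider the following four sentences, all of which are theorems of $\arfour$:
\[\begin{array}{llll}
\mbox{(B1)} & \ada x\ade y(y=x\zero); \qquad & \mbox{(B3)} & \ada x\ade y(x=y\zero\sqcup x=y\one);\\
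\mbox{(B2)} & \ada x\ade y(y=x\one); & \mbox{(B4)} & \ada x(x=0\sqcup x\neq 0).
\end{array}\]
A sentence is {\bf basic} if it is derivable from $\B$ and (B1)--(B4) by LC alone.

The {\bf axioms} of $\thr$ are the sentences of $\B$, (B3), (B4) and, if $\ell+1\preceq\A$, also (B1) and (B2). The {\bf rules} are LC and the two induction rules below. {\em The premises of an induction must be basic.} If $\ell+1\preceq\A$, this just says that inductions are not nested. Otherwise it also allows (B1) and (B2) to be used in deriving those premises.

In both rules, $(a,s,t)$ is a triple from $\R$, $\vec w$ is a nonempty list of variables, and $\ell$ stands for $\max_j|w_j|$. The formula $P$ is elementary, its undisplayed free variables are among $\vec w$, and its conjuncts include $|y|\leq a(\ell)$ and $|z_j|\leq s(\ell)$ for each $z_j$ in $\vec z$.

The rule of {\bf Induction} is present when $\A\preceq\Sp$. With $F(x)=\ade y\ade\vec z\,P(x,y,\vec z)$, it is
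\[\frac{\ada\vec w\,F(0)\qquad\quad \ada\vec w\ada x\bigl(F(x)\to F(x')\bigr)}{\ada\vec w\,\ade y\,\exists\vec z\,P(t(\ell),y,\vec z)}.\]

When $\A\not\preceq\Sp$, there may be no room to store $\vec w$ or $y$. The second rule, {\bf Scanning Induction}, hides them behind blind quantifiers. Let $F(x,i,y)=\ade\vec z\,P(x,i,y,\vec z)$, where $P$ has a further conjunct saying that $i$ is a position in the input string of $\vec w$. Let $\mathit{Read}(i)$ be the $\sqcup$-disjunction, over the five input symbols $\sigma$, of ``symbol number $i$ of that string is $\sigma$''. The rule is
\[\frac{\forall\vec w\,F(0,0,0)\qquad\quad \forall\vec w\forall x\forall i\forall y\bigl(F(x,i,y)\wedge\mathit{Read}(i)\to\bigsqcup_{j,u}F(x',j,u)\bigr)}{\ada\vec w\,\ade y\,\exists i\exists\vec z\,P(t(\ell),i,y,\vec z)}.\]
The nine $\sqcup$-disjuncts correspond to $j\in\{\max(i-1,0),i,i+1\}$ and $u\in\{y,y\zero,y\one\}$.

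\begin{theorem}\label{main}
Let $\R=(\A,\Sp,\T)$ be admissible.
\begin{enumerate}
\item Every arithmetical problem with an $\R$ solution is represented by a theorem of $\thr$. Every provably $\R$-solvable sentence is itself a theorem.
\item The following are equivalent:
\begin{enumerate}
\item $\R$ is closed;
\item every theorem of $\thr$ has an $\R$ solution;
\item some set of sentences closed under LC represents exactly the arithmetical problems that have $\R$ solutions.
\end{enumerate}
\item Suppose $\A\preceq\Sp$, or $\T$ is closed under multiplication, provably in $\B$. Then $\R$ is closed, and the theorems of $\thr$ are exactly the provably $\R$-solvable sentences. In the first case Scanning Induction is redundant.
\end{enumerate}
\end{theorem}

\begin{proof}
Section \ref{sound} proves (a)$\Rightarrow$(b) and the soundness half of clause 3. Section \ref{complete} proves clause 1, which gives (b)$\Rightarrow$(c), and the rest of clause 3. Section \ref{necess} proves (c)$\Rightarrow$(a).
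\end{proof}

Every triple in the introduction has $\A\preceq\Sp$, and every regular triple of $\areleven$ falls under the other alternative of clause 3. Over true arithmetic, clause 3 says that a sentence is provable iff it has an $\R$ solution.

The soundness proof is constructive. From a proof with its $\cltw$-derivations attached, it produces a solution and its bounds. This is effective whenever the witnesses for admissibility and closure are, as in all of our examples.

\section{Proofs as finite plans}\label{plans}

We first replace proofs by objects whose cost is easier to read.

\begin{definition}
A {\bf plan} for a sentence $X$ is a finite tree. Each node $\nu$ carries a formula $E_\nu$, a set of {\bf known} terms, and a list $\Delta_\nu$ of elementary formulas, called its {\bf guard}. At the root the formula is $X$, only $0$ is known, and the guard is empty. There are four kinds of nodes. Children inherit whatever is not said to change.
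\begin{itemize}
\item A {\bf call} $u:=f(\vec v)$, with $\vec v$ known and $u$ a new variable. At its only child $u$ is known, and $u=f(\vec v)$ is added to the guard.
\item A {\bf test} of a known term $v$. Its two children add $v=0$ and $v\neq0$, respectively, to the guard.
\item A {\bf move}. The formula of its only child is a $\top$-development of $E_\nu$, by a known term if a quantifier is developed.
\item A {\bf wait}. It has one child for each $\bot$-development of $E_\nu$. A quantifier is developed by a new variable, which becomes known.
\end{itemize}
Thus all leaves are waits. The plan is {\bf correct} if, at every wait $\nu$, $\B$ proves the $\forall$-closure of $\bigwedge\Delta_\nu\to\elz{E_\nu}$. It is {\bf basic} if it calls only $x\zero$, $x\one$, $\lfloor x/2\rfloor$ and $x\bmod 2$. It is an {\bf $\R$-plan} if it calls only certified $\R$-functions.
\end{definition}

\begin{lemma}\label{toproof}
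If $X$ has a correct plan, then $X$ follows by LC from theorems of $\B$, (B4), and the sentences $\Comp(f)$ for the functions $f$ called.
\end{lemma}

\begin{proof}
Let $\Gamma$ list (B4), those sentences $\Comp(f)$, and the sentences expressing correctness. Call $E'$ a {\em descendant} of $E$ if it results from $E$ by zero or more $\bot$-developments by distinct new variables. Working from the leaves to the root, we show that $\cltw$ proves $\Gamma,\Delta_\nu\intimpl E'$ for every descendant $E'$ of $E_\nu$. Note that $\Gamma,\Delta_\nu$ has no surface $\sqcup$ or $\ade$.

Suppose $\nu$ is a move. By (G2), the same development applies to $E'$ and yields a descendant of the child's formula. Apply Choose.

Suppose $\nu$ is a wait. If $E'=E_\nu$, the sequent is stable by correctness, and the children supply the premises of Wait. Otherwise $E'$ is, up to renaming variables, a descendant of the formula of a child, and that child has the same guard.

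Suppose $\nu$ is a call or a test. By Replicate and Choose, it suffices to prove $\Gamma,\Delta_\nu,D\intimpl E'$, where $D$ is $\ade u(u=f(\vec v))$ or $v=0\sqcup v\neq0$. We use a side induction on the number of choice operators in $E'$. The sequent is stable because $\elz{D}=\bot$. The premises of Wait that develop $D$ are supplied by the children. Those that develop $E'$ are supplied by the side induction.
\end{proof}

\begin{lemma}\label{toplan}
If $X$ follows by LC from sentences that have correct plans, then $X$ has a correct plan which calls only functions called in those plans.
\end{lemma}

\begin{proof}
We build the new plan while walking through the $\cltw$-proof from its conclusion towards its axioms. Along the way we replace the free variables and constants of the current sequent by known terms. One that is first introduced by Choose is replaced by $0$. Such replacements preserve stability. The succedent will always be the formula of the node under construction.

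To each antecedent formula we attach a {\em session}. It consists of a wait node of one of the given plans, with known terms substituted for its variables, and a queue of moves. We maintain two invariants. Performing the queued moves on the antecedent formula gives the formula of the session's node. Also, the guard of that node is included in the current guard.

To {\em run} a session from a node means to follow its plan up to the next wait. Its calls and tests are copied into the new plan, with new variables for the results, and its moves are put in the queue. After a test, the construction continues separately in both branches. We begin by running each given plan from its root. Then we proceed according to the rule by which the current sequent was derived.
\begin{itemize}
\item For Choose in the succedent, add the corresponding move node.
\item For Choose in the antecedent, the chosen development is also available at the session's wait node, by (G2). Pass to the corresponding child and run the session.
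\item For Replicate, duplicate the session.
\item For Wait with some queue nonempty, remove the first move of that queue. Pass to the premise that performs this move, replacing its new variable, if any, by the term chosen in the move.
\item For Wait with all queues empty, add a wait node. Continue at each of its children with the corresponding premise.
\end{itemize}
In the last case every antecedent formula is the formula of its session's node. By the correctness of the given plans, $\B$ proves that the current guard implies the elementarizations of all these formulas. By stability, it then implies the elementarization of the succedent. So the new plan is correct. It is finite because each step passes to a premise.
\end{proof}

\begin{fact}\label{basic}
A sentence is basic iff it has a correct basic plan.
\end{fact}

\begin{proof}
A sentence of $\B$ has a plan consisting of one wait, and (B1)--(B4) have obvious basic plans. So Lemma \ref{toplan} gives one direction. For each of the four basic functions $f$, $\Comp(f)$ follows by LC from (B1)--(B3) and $\pa$. Every theorem of $\B$ follows from $\B$ by LC, through a single Wait. So Lemma \ref{toproof} gives the other direction.
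\end{proof}

\section{The cost of copying}

The following lemma belongs to the circle of results of Savitch and Vit\'anyi \cite{SV} on head-to-head jumps and of Kosaraju \cite{Kos} on concatenable queues. We prove it in the form we need, which includes the space bound.

\begin{lemma}\label{copy}
Fix $k$. A multitape Turing machine can maintain $k$ registers holding bit strings under the following operations: append a bit, delete the last bit, inspect the last bit or find the register empty, and copy one register into another. Any $N$ operations, given on-line, take time $O(N+n+1)$ and space $O(M+1)$. Here $n$ is the initial total length, and $M$ is the greatest length a register ever has.
\end{lemma}

\begin{proof}
A {\em deque} is a string that can be extended, shortened and inspected at either end. Store it as two stacks back to back. When a needed stack is empty, split the contents of the other evenly between the two. This cost is paid for by the drop in the difference of the two heights. So deque operations take constant amortized time.

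Two deques of lengths $p,q$ can be concatenated with $O(1+\min(p,q))$ operations. Remove symbols alternately from the two facing ends onto two scratch stacks, until one deque is empty. Then put everything removed onto the other deque in the proper order, using a third stack for reversal.

Represent the registers by a rooted tree whose edges are labeled by nonempty strings. Each register sits at a node, and its value is the concatenation of the labels from the root to that node. We require every node other than the root to carry a register or to have at least two children. Then there are at most $2k$ edges, with total label length at most $kM$. The shape of the tree and the places of the registers are kept in the finite control. Each label is kept in its own deque.

To append a bit, attach a new edge with that label and move the register to its lower end. To delete the last bit, move the register one symbol towards the root, first splitting that symbol off as a separate edge if necessary. To copy, move the target register to the node of the source. Inspection is immediate. After each operation, restore the requirement on nodes. Erase edges leading to leaves without registers. Merge the two edges at any non-root node that has one child and no register.

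Write $|e|$ for the length of the label of $e$, and consider the potential
\[\Omega=\sum_e|e|+\sum_{\{e,e'\}}\min(|e|,|e'|),\]
where the second sum is over pairs of distinct edges. Initially $\Omega=O(n)$. Creating or splitting off a one-symbol edge raises $\Omega$ by at most $2k+1$. Erasing $e$ lowers it by at least $|e|$. Merging edges of lengths $p,q$ lowers it by at least $\min(p,q)$, because their own term disappears and
\[\min(p+q,r)\leq\min(p,r)+\min(q,r)\]
for the length $r$ of any other edge. So all erasing and merging together costs $O(N+n)$.
\end{proof}

Like the other verifications of particular algorithms below, this argument uses only induction on the number of steps, and it is available in $\pa$.

\section{The soundness of $\thr$}\label{sound}

\begin{lemma}\label{hasplan}
Every theorem of $\thr$ has a correct $\R$-plan.
\end{lemma}

\begin{proof}
Halving and parity are certified $\R$-functions, and so are $x\zero$ and $x\one$ if $\ell+1\preceq\A$. This takes care of the axioms, and Lemma \ref{toplan} takes care of LC.

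Consider an application of Induction. By Fact \ref{basic}, its premises have correct basic plans. Feed values $\vec w$ to the first plan as Environment's moves, one per wait, and follow the plan to the next wait. The elementarization there is true. Hence the plan has chosen all of $y,\vec z$, and $P(0,y,\vec z)$ holds.

Similarly, feed $\vec w,x$ to the second plan, followed by values $y,\vec z$ for its antecedent. At the next wait the elementarization is $P(x,y,\vec z)\to Q$. Here $Q$ is $P(x',y^*,\vec z^{\,*})$ if the plan has chosen all of $y^*,\vec z^{\,*}$, and is $\bot$ otherwise.

We thus have two algorithms without loops. One establishes $P$ at $0$, and the other carries $P$ from $x$ to $x+1$. Both facts are provable in $\B$. Keep each variable of the two plans in its own register. Then a run of either algorithm is a bounded number of operations of Lemma \ref{copy}, and it lengthens strings by at most a constant.

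Let $f(\vec w)$ be the value of $y$ after running the first algorithm once and the second $t(\ell)$ times. By induction on $x$, $\B$ proves that $P$ holds after $x$ rounds. In particular, it proves $\exists\vec z\,P(t(\ell),f(\vec w),\vec z)$.

To compute $f$, first compute $t(\ell)$ by condition 4 of Definition \ref{adm}. Then load $\vec w$ into registers, perform the rounds, and output $y$. Incrementing the register for $x$ costs $O(t(\ell))$ operations in all. By the size conjuncts of $P$, all registers have length $O(\ell+a(\ell)+s(\ell)+|t(\ell)|)$. This is $\preceq\Sp$, since $\A\preceq\Sp$. By Lemma \ref{copy}, the rounds and the output take time $O(\ell+t(\ell)+a(\ell))\preceq\T$. Finally, $|f(\vec w)|\leq a(\ell)$. So $f$ is a certified $\R$-function. The plan for the conclusion waits for $\vec w$, calls $f$, makes the move, and waits.

Now consider Scanning Induction. The first plan needs no input and produces an initial $\vec z$. Feed the second plan a tuple $\vec z$ and the disjunct of $\mathit{Read}(i)$ for a symbol $\sigma$. As before, we obtain an algorithm without loops that returns a disjunct $(j,u)$ and a tuple $\vec z^{\,*}$. It depends only on $\vec z$ and $\sigma$. By correctness, $\B$ proves for all $\vec w,x,i,y$ that, if $P(x,i,y,\vec z)$ holds and symbol $i$ is $\sigma$, then $P(x',j,u,\vec z^{\,*})$ holds.

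Iterate this algorithm $t(\ell)$ times. Represent $i$ by the position of the input head and $y$ by the output written so far, suppressing leading zeros. The invariant $P$ keeps the head on the input, the output length at most $a(\ell)$, and the registers of length $O(s(\ell))$. Apart from computing $t(\ell)$, this takes time $O(t(\ell))$ and space $O(s(\ell)+|t(\ell)|)$. We again obtain a certified $\R$-function, and a plan as before.
\end{proof}

\begin{lemma}\label{tomachine}
If $\R$ is closed, every sentence with a correct $\R$-plan has an $\R$ solution.
\end{lemma}

\begin{proof}
The machine keeps the current node of the plan in its finite control. At a wait it takes the earliest move of Environment that it has not yet processed, idling until there is one, and passes to the corresponding child. If there is no such child, it retires. At a test it computes the relevant value, and at a move it makes the move. Calls are evaluated only as part of these computations.

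Suppose Environment plays legally. By (G2), its pending moves remain available while the machine moves, and the machine's moves are legal in the real position. Eventually all moves have been processed and the machine rests at a wait. The real position then yields the formula of that node, and the guard is true. By correctness and (G1), the machine wins. For the same reason it is never the first to move illegally, so it also wins the remaining plays.

By closure, every known variable is an $\R$-function of Environment's processed constants. (If there are none, use a dummy argument $0$.) Hence the machine's moves have size at most $a(\ell)$ for some $a\in\A$ with $a(\ell)\geq\ell$.

To evaluate a variable, consider the part of the run tape that ends with the last processed move. Projections are $\R$-functions, so the variable is also an $\R$-function of {\em all} the constants in that part, in their order on the tape. There are finitely many possible patterns of moves, and we fix a transducer for each. That part of the tape differs from the transducer's input string only in a bounded number of symbols around each constant. So the transducer can be run on it directly, with the buffer as output tape if a move is being made.

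Its arguments have size at most $a(\ell)$. It therefore takes space $s(a(\ell))$ and time $O(t(a(\ell)))$ for some $s\in\Sp$ and $t\in\T$. A whole play involves a bounded number of such evaluations, and a bounded number of scans of a tape of length $O(a(\ell))$. All remaining time is spent idling, and idling is ended only by a move of Environment. By conditions 1--3 of Definition \ref{adm}, the machine is an $\R$ solution.
\end{proof}

The two lemmas give (a)$\Rightarrow$(b) of Theorem \ref{main}.

For clause 3, consider $f(g_1(\vec w),\ldots,g_m(\vec w))$, where all the functions run within $(a,s,t)$. If $\A\preceq\Sp$, store the values of the $g_j$ and then run $f$. This takes space $O(a+s+s\circ a)$ and time $O(a+t+t\circ a)$. If $\T$ is closed under multiplication, store only the position of $f$'s input head, and recompute the scanned symbol at each step. This takes space $O(|a|+s+s\circ a)$ and time $O((t+a)\cdot(t\circ a))$. In both cases the amplitude is $a\circ a$, so $\R$ is closed.

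Moreover, both constructions turn certified functions into certified ones, which provably compute the composition. The plan in Lemma \ref{tomachine} is a fixed finite tree, so the proof of that lemma is then a finite case analysis within $\B$. Hence every theorem is provably $\R$-solvable.

\section{The completeness of $\thr$}\label{complete}

Closure is not assumed in this section.

\subsection{Functions}

\begin{lemma}\label{functions}
$\thr$ proves $\Comp(f)$ for every certified $\R$-function $f$. If $\A\preceq\Sp$, Scanning Induction is not needed for this.
\end{lemma}

\begin{proof}
Let the transducer for $f$ run within $(a,s,t)$, and let it stay unchanged after halting. Split each work tape at the head into two stacks. Code a stack by a numeral consisting of $1$ followed by fixed-length blocks, with the top of the stack last. Code the state by one more numeral. These numerals $\vec z$ have length $O(s(\ell))$. Given the scanned input symbol, one transition is computed from $\vec z$ by a bounded number of basic calls and tests.

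Let $P(x,i,y,\vec z)$ say that after $x$ steps the input head is at $i$, the output so far is $y$, and the rest of the configuration is $\vec z$. Add the conjuncts required by Scanning Induction, with a suitable multiple of $s$. They follow in $\B$ from the rest of $P$, because $f$ is certified.

The basis has a correct basic plan, which builds the initial $\vec z$. So does the step. Its plan waits until Environment has made all choices in the antecedent, whose elementarization is $\bot$ until then. It then computes one transition and makes the corresponding choices in the consequent. By Fact \ref{basic}, both premises are basic. Since $\B$ proves $\exists i\exists\vec z\,P(t(\ell),i,y,\vec z)\to y=f(\vec w)$, the conclusion of the rule yields $\Comp(f)$ by LC.

If $\A\preceq\Sp$, we hold the input tape in two further stacks and treat the output $y$ as a register. Initially some registers contain $\vec w$. During the first $O(\ell+1)$ rounds, their bits are moved one at a time onto the input stacks. After that, each round performs one transition. Each round is a bounded number of basic calls and tests. The final contents are reached within $t'(\ell)$ rounds for some $t'\in\T$, and all registers have length $O(\ell+s(\ell)+a(\ell))\preceq\Sp$. Let $P(x,y,\vec z)$ describe the registers after $x$ rounds. As before, both premises of Induction are basic, and its conclusion for $t'$ yields $\Comp(f)$.
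\end{proof}

Lemmas \ref{toproof}, \ref{hasplan} and \ref{functions} give the following, together with the redundancy claimed in clause 3.

\begin{fact}\label{normal}
A sentence is a theorem of $\thr$ iff it has a correct $\R$-plan.
\end{fact}

\subsection{A patient adversary}

Fix a sentence $X$, an HPM $\mathcal X$, and a triple $(a,s,t)$ from $\R$. Let $\W$ be the elementary sentence saying that $\mathcal X$ solves $X$ within $(a,s,t)$.

\begin{lemma}\label{patient}
$X$ has an $\R$-plan such that, at every wait $\nu$, $\B$ proves the $\forall$-closure of
\[\W\wedge\bigwedge\Delta_\nu\to\elz{E_\nu}.\]
\end{lemma}

\begin{proof}
The behavior of $\mathcal X$ may depend on when Environment moves, so we fix the timing. For a legal position $\Psi$, let $\ell_\Psi$ be its background. Our adversary moves only after $\Psi$ has remained unchanged for $t(\ell_\Psi)+1$ cycles.

For a legal position $\Phi$, define $\Next(\Phi)$ by the following replay. Start $\mathcal X$ from its initial configuration, and go through the initial segments $\Psi$ of $\Phi$ in order, ending with $\Phi$ itself. At stage $\Psi$, show $\Psi$ on the run tape, and simulate $\mathcal X$ until it moves or $t(\ell_\Psi)+1$ cycles have passed. Abort if it visits more than $s(\ell_\Phi)$ work cells in all. If the last stage ends with a legal move of size at most $a(\ell_\Phi)$, that move is $\Next(\Phi)$. In every other case, $\Next(\Phi)$ is ``pass''.

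There are finitely many patterns of legal positions, where a pattern records everything except the constants chosen. Fix a pattern and an available kind of $\top$-development. Consider two functions of the constants in $\Phi$. The first is $1$ or $0$ according to whether $\Next(\Phi)$ is of that kind. The second is the constant that this move chooses, or $0$ if there is none.

Both are certified $\R$-functions, {\em whether or not $\W$ is true}. The transducer first computes the boundedly many clock and cutoff values. It then simulates $O(t(\ell_\Phi))$ cycles at constant amortized cost each, reading the run tape off its own input. It does not store the buffer. A first replay checks the last move for legality with a finite automaton, and measures it with a counter. A second replay copies its numeral to the output. The clocks and cutoffs enforce the required bounds.

The plan is now as follows. The path to the current node determines the pattern of a position $\Phi$, and the constants of $\Phi$ are known. Using the above functions and tests, find $\Next(\Phi)$. If it is a move, make it, and otherwise wait. Repeat at the children. This stops, since each development removes a choice operator.

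Argue in $\B$, assuming $\W$ and the guard of a wait node with position $\Phi$. We claim that, for each initial segment of $\Phi$, the replay follows a genuine play of $\mathcal X$ against our adversary. This goes by induction along $\Phi$. In such a play no abort occurs, and every move of $\mathcal X$ is legal and within the size bound. So ``pass'' means that $\mathcal X$ made no move during the stage. Now each $\top$-move of $\Phi$ is the value of $\Next$ on the preceding segment, so the replay repeats the computation that produced it. Each $\bot$-move follows a pass, so it is made when the adversary is due to move. This proves the claim.

Finally, $\Next(\Phi)$ is a pass. If Environment stays silent from then on, any further move of $\mathcal X$ would have timecost above $t(\ell_\Phi)$. So $\Phi$ is the entire run of a play, and $\mathcal X$ wins it. By (G1), $\elz{E_\nu}$ is true.
\end{proof}

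If $\T\preceq\Sp$, the space clause of $\W$ and the space cutoff can be omitted, since the replay lasts only $O(t)$ cycles. In that case our results also cover solutions whose space is not restricted at all.

\subsection{Completing the proof}

If $\B$ proves $\W$, the plan of Lemma \ref{patient} is correct, and $X$ is a theorem by Fact \ref{normal}. This is the second assertion of clause 1.

For the first, suppose only that $\W$ is true. We use the overline device of \cite[Section 14]{cla4}. Let $\overline E$ result from $E$ by replacing each literal $L$ by $L\vee\neg\W$. (Literals are atoms, negated atoms, $\top$ and $\bot$.) As $\W$ is true, $\overline X$ and $X$ represent the same game. It remains to find a correct $\R$-plan for $\overline X$.

Evaluate a formula $E$ by giving the value false to its surface $\sqcup$- and $\ade$-subformulas, giving the value true to its surface $\sqcap$- and $\ada$-subformulas and surface literals, and ignoring the blind quantifiers. Call $E$ {\bf critical} if the result is false. Induction on $E$ shows the following.
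\begin{itemize}
\item $\elz{E}\to\elz{\overline E}$ is classically valid.
\item If $E$ is critical, $\neg\elz{E}$ is classically valid.
\item If $E$ is not critical, $\neg\W\to\elz{\overline E}$ is classically valid.
\item If $E$ has no surface $\sqcup$ or $\ade$, it is not critical.
\end{itemize}

Overline all formulas in the plan of Lemma \ref{patient}. A wait with noncritical $E_\nu$ is now correct, by cases on $\W$. At a wait with critical $E_\nu$, $\B$ proves that the guard implies $\neg\W$. On each branch, replace the subtree at the first such wait by the following one. Make arbitrary moves, choosing left disjuncts and the constant $0$, until no surface $\sqcup$ or $\ade$ remains. Then wait, and repeat at each child. Every wait in this subtree has a noncritical formula and a guard that implies $\neg\W$, so it is correct. By Fact \ref{normal}, $\overline X$ is a theorem.

\section{Classes that have no clarithmetic}\label{necess}

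We now prove (c)$\Rightarrow$(a) of Theorem \ref{main}. First note that $f$ is an $\R$-function iff $\Comp(f)$ has an $\R$ solution. In one direction, wait for the arguments and run the transducer on the run tape. In the other, simulate the solution with all arguments supplied at the start, and output the numeral of its move.

Let $\mathbb S$ be a set of sentences as in (c), and let $f,g_1,\ldots,g_m$ be $\R$-functions. Some $X_f\in\mathbb S$ represents $\Comp(f)$. The legal moves of this game are arbitrary numerals without addresses. A parallel connective above a choice operator would add an address, and a choice connective would offer only two moves. So $X_f$ consists of the choice quantifiers of $\Comp(f)$, in the same order and possibly interspersed with blind ones, followed by an elementary formula.

Deleting the choice quantifiers leaves an elementary formula $G_f(\vec u,y)$ that defines the graph of $f$. Using Wait and Choose, $\ada\vec u\ade yG_f$ follows from $X_f$ by LC. The same holds for each $g_j$. By LC again, $\mathbb S$ contains
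\[\ada\vec w\,\ade y\,\exists\vec u\,\bigl(G_{g_1}(\vec w,u_1)\wedge\ldots\wedge G_{g_m}(\vec w,u_m)\wedge G_f(\vec u,y)\bigr).\]
This sentence therefore has an $\R$ solution, and so the composition is an $\R$-function. This completes the proof of Theorem \ref{main}.

\begin{example}
The triple of linear amplitude, logarithmic space and linear time is admissible but not closed. So no theory closed under LC is sound and extensionally complete for it.

To see this, code strings over $\{0,1,\#\}$ as numerals by blocks, and let $u,v$ range over bit strings. Let $g$ send $u\#^rv$ to $u\#v\#^{r-1}$ for $r\geq1$. This takes linear time and constant space. Let $f$ compare $u$ with $v$ bit by bit, using counters, and give up when a linear clock runs out. For $|u|=|v|=m$ the comparison takes $O(m^2)$ steps. So, with a suitable clock, $f\circ g$ decides whether $u=v$ on all inputs $u\#^{m^2}v$.

We apply the usual crossing sequence argument (cf.\ \cite{Cob}). Suppose a transducer computes $f\circ g$ in linear time and logarithmic space. We may assume its answer is recorded in its final state. On $u\#^{m^2}u$, some boundary in the middle block is crossed only $O(1)$ times. That boundary, with the states and work tapes at the crossings, is described by $O(\log m)$ bits. For large $m$, two distinct strings $u,v$ have the same description. The transducer then wrongly answers ``equal'' on $u\#^{m^2}v$.
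\end{example}

\section{On $\arfour$ and its linear time fragment}

Here $\B=\pa$. Recall that {\bf $\arfour$-Induction} infers the $\ada$-closure of $F(x)$ from the $\ada$-closures of $F(0)$, $F(x)\to F(x\zero)$ and $F(x)\to F(x\one)$. In $\arfour$, every choice quantifier of $F$ must carry a polynomial sizebound.\footnote{As pointed out in the introduction of \cite{cl12}, the variables of a sizebound must not be bound by $\forall$ or $\exists$ within $F$. We include this condition.} Besides this rule, LC and the Peano axioms, $\arfour$ has the axioms (B1) and $\ada x\ade y(y=x')$.

\begin{theorem}
Let all three components of $\R$ consist of the polynomial bounds. Then $\thr$ and $\arfour$ have the same theorems. Hence $\arfour$ proves a sentence iff $\pa$ proves, of a particular machine and polynomial, that the machine solves the sentence in that time.
\end{theorem}

\begin{proof}
Theorem 16.2 of \cite{cla4} states that $\arfour$ proves every sentence for which $\pa$ proves such a statement. In particular, it proves $\Comp(f)$ for each certified polynomial time $f$. By Lemmas \ref{hasplan} and \ref{toproof}, it proves every theorem of $\thr$.

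Conversely, the axioms of $\arfour$ are theorems of $\thr$ by Lemma \ref{functions}. So it suffices to show that the theorems of $\thr$ are closed under $\arfour$-Induction. We adapt the synchronization of \cite[Section 13]{cla4}.

The premises have correct $\R$-plans. The machine waits for the values of the free variables. Let $d_0=0,d_1,\ldots,d_k$ be the successive prefixes of the value of $x$. The machine runs the plan for the basis as session $0$. For $1\leq j\leq k$, it runs the appropriate plan on $F(d_{j-1})\to F(d_j)$ as session $j$.

Each $F(d_j)$ now has two copies. The lower copy is the one that session $j$ tries to win. The upper copy is the antecedent of session $j+1$, or the real play if $j=k$. The machine relays $\top$'s moves from the lower copy to the upper one, and $\bot$'s moves in the other direction. However, it does not relay a choice of a constant that violates its sizebound, or any later move inside that subformula.

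By induction on the nesting of choice quantifiers, all relayed constants have polynomial size. Each of the $k+1$ sessions makes a bounded number of calls. So the machine runs within polynomial bounds.

When the play is over, all sessions rest at waits, and the two copies of $F(d_j)$ have equivalent elementarizations. Indeed, they differ only in two ways. One copy may have an unresolved $\ade$ where the other has a conjunction with a false sizebound, and then both are false. Or one may have an unresolved $\ada$ where the other has an implication from a false sizebound, and then both are true. By the correctness of the plans and induction on $j$, all these elementarizations are true. So the machine wins.

For a fixed $F$ there are only finitely many patterns of positions. The assertion proven by induction on $j$ is therefore a single arithmetical formula, and the argument goes through in $\pa$. By clause 1 of Theorem \ref{main}, the conclusion of the rule is a theorem of $\thr$. The last assertion of the theorem now follows from clause 3 and Theorem 16.2 of \cite{cla4}.
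\end{proof}

Let $\arfour^{\rm lin}$ have the Peano axioms and (B1)--(B4). Its rules are LC, and $\arfour$-Induction with basic premises for formulas $F(x)=\ade\vec z\,P$, where $P$ is any elementary formula. No sizebounds are required.

\begin{theorem}
Let all three components of $\R$ consist of the linear bounds. Then $\arfour^{\rm lin}$ and $\thr$ have the same theorems. Hence an arithmetical problem has a linear time solution on a multitape HPM iff some theorem of $\arfour^{\rm lin}$ represents it.
\end{theorem}

As in \cite{cla4}, ``linear time'' here limits both the timecost and the size of moves.

\begin{proof}
As in Lemma \ref{hasplan}, the premises of an induction give algorithms without loops for the basis and the two steps. Apply them along the bits of $x$, from left to right, keeping the current prefix of $x$ in a register. There are $|x|$ rounds, and each lengthens the registers by at most a constant. By Lemma \ref{copy}, the final values $\vec z$ are certified $\R$-functions. So every theorem of $\arfour^{\rm lin}$ has a correct $\R$-plan, and is a theorem of $\thr$.

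Conversely, by Lemma \ref{toproof} it suffices to prove $\Comp(f)$ for each certified $\R$-function $f$. The second construction in Lemma \ref{functions} reaches its final contents within $c(\ell+1)$ rounds, for some constant $c$. Let $F(x)$ ask for the contents of the registers after $c|x|$ rounds. The step to $x\one$ performs $c$ rounds. So does the step to $x\zero$, except that it performs none if $x=0$. The premises are thus basic, and $\arfour^{\rm lin}$ proves the $\ada$-closure of $F(x)$.

It remains to produce an $x$ with $|x|>\ell$. Induction on $v$ proves the $\ada$-closure of $\ade z(|z|>|v|+|w|)$: the basis chooses $w\one$, and both steps replace $z$ by $z\one$. Applying this once for each argument of $f$ gives the required $x$, and $\Comp(f)$ follows by LC.

The last assertion follows from Theorem \ref{main} and the remark after Lemma \ref{patient}.
\end{proof}

For linear amplitude and space and time $O(\ell^k)$, the decision problems represented by theorems of $\thr$ are exactly those in $\mathrm{DTIME}(n^k)$. By the time hierarchy theorem, these theories form a strictly increasing chain of subtheories of $\arfour$, beginning with $\arfour^{\rm lin}$.

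\section{What is borrowed, and what remains}

The framework is Japaridze's. So are amplitude complexity \cite{cl12}, the idea of a theory tuned by three classes of bounds \cite{cla11a}, and the overline and synchronization devices \cite{cla4}. Lemma \ref{toplan} is a symbolic form of his method of reading a strategy off a $\cltw$-proof. Characterizing theorems by solvability provable in $\pa$ has a precedent, without resource bounds, in his system {\bf CLA9} \cite{cla8}. The rule of $\arfour$-Induction descends from Buss's PIND \cite{Buss}.

Individual polynomial degrees have been captured before by function algebras, notably by Leivant \cite{Lei} and Marion \cite{Mar}. Those results concern functions and measure time on register machines. Ours concern interactive problems of arbitrary logical form, and measure time on Turing machines. Lemma \ref{copy}, whose idea goes back to \cite{SV,Kos}, is the link between the two cost models.

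Three limits should be stated. First, like $\areleven$, our scheme needs enough space to hold a clock, so it says nothing about sublogarithmic space. Second, our extraction of solutions is effective, but we do not claim that it runs in polynomial time, as the extraction in \cite{cla4} does. Third, our induction formulas are existential. By Theorem \ref{main} this costs no provably solvable sentence. We do not know whether $\arfour^{\rm lin}$ remains sound for linear time if its induction formulas may alternate $\ada$ and $\ade$.

\end{document}
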